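\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{prenum}{\topsep}{\topsep}{\slshape}{0pt}{\bfseries}{.}{ }
  {\thmnumber{#2}\thmname{ #1}\thmnote{ (#3)}}
\theoremstyle{prenum}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{{\em et al.~}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Fractional Revival and Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum walk has balanced fractional revival when it splits the state of one
vertex evenly between that vertex and a second one. Chan, Coutinho, Tamon, Vinet
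and Zhan characterized this phenomenon in the binary Hamming scheme by
congruences on sums of binomial coefficients. We give a one-page proof of their
theorem, starting from the definitions. It absorbs the desired revival into the
Hamiltonian and then uses only the binomial theorem and Pascal's rule. The same
argument applies to arbitrary times and amplitudes, and to weighted cubelike
graphs.
\end{abstract}

\section{Introduction}

A continuous-time quantum walk describes how an excitation moves through a
network of coupled spins, a model of communication that goes back to Bose
\cite{b03}. If the excitation starts at one site and is later shared between
that site and just one other, the network exhibits fractional revival. When the
two shares are equal, the revival is balanced and the sites are maximally
entangled.

Genest \etal \cite{gvz16} investigated this effect in spin chains, and Bernard
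\etal \cite{bcltv18} found it in a graph built on the hypercube. Chan, Coutinho,
Tamon, Vinet and Zhan \cite{cctvz20} then treated graphs in association schemes.
Their main result \cite[Proposition 4.6]{cctvz20} decides, through binomial
congruences, whether a union of distance graphs of the $n$-cube has balanced
fractional revival at time $\pi/2^k$.

Their proof has three stages. The first describes revival in any scheme by two
greatest common divisors of eigenvalue differences. The second evaluates both
divisors in the Hamming scheme, by iterating recurrences of Chihara and Stanton
for Krawtchouk polynomials. The third bounds the revival time and converts the
two divisors into congruences. Wang \etal \cite{wwl22} and Cao and Luo
\cite{cl22} later gave eigenvalue criteria for abelian Cayley graphs. These can
replace the first stage, but they do not supply the passage from eigenvalues to
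binomial congruences. We know of no other proof of the theorem.

In this work, we replace all three stages by one chain of equivalences. Let $A$
be the adjacency matrix and $A_n$ the antipodal matching. Revival with phase
$\zeta$ and angle $\vartheta$ at time $\tau$ means that every eigenvalue of
\[
\tau A+\zeta I+\vartheta A_n
\]
is a multiple of $2\pi$. In this form all eigenvalues obey the same condition,
so there is no need to separate them into two classes or to take greatest common
divisors. A triangular change of variables turns the condition into one
congruence for each $j=0,\ldots,n$. The first two of these, and the differences
of consecutive ones from $j=1$ on, are the conditions of the theorem.

The ingredients are known, and our contribution is the way they are combined.
Exponentials of commuting matchings were used for perfect state transfer by
Cheung and Godsil \cite{cg11}, who also related cubelike graphs to the
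divisibility of binary codes. Adding a commuting matching to a graph, and
locating the second vertex of a revival by automorphisms, both appear in
\cite{cctvz19}. The change of variables (Lemma \ref{lem:subsets}) is a form, with
real weights, of Ward's divisibility criterion for binary codes \cite{w90}; see
also \cite{k21}. Related binomial congruences were used by Chan \cite{c13} as
sufficient conditions for uniform mixing. We rely on none of these results, and
prove what we need.

The main theorem is Theorem \ref{thm:main}. Its entire proof consists of Lemma
\ref{lem:absorb} and Section \ref{sec:hamming} up to that theorem. Section
\ref{sec:schemes}, which may be skipped, shows that Lemma \ref{lem:absorb} also
leads quickly to the spectral characterization in \cite{cctvz20} for general
schemes. Section \ref{sec:weighted} treats weighted cubelike graphs.

\section{Preliminaries}

Let $X$ be a graph with adjacency matrix $A$, and let $\ee_a$ be the standard
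basis vector of a vertex $a$. Graphs are simple until Section
\ref{sec:weighted}. The quantum walk on $X$ is $U(t)=e^{-\ii tA}$. There is
{\em fractional revival} from $a$ to $b\ne a$ at time $\tau>0$ when
\[
U(\tau)\ee_a=\alpha\ee_a+\beta\ee_b \quad\text{with } \beta\ne0.
\]
It is {\em balanced} when $|\alpha|=|\beta|$, and it is {\em perfect state
transfer} when $\alpha=0$. If $\alpha=e^{\ii\zeta}\cos\vartheta$ and
$\beta=\ii e^{\ii\zeta}\sin\vartheta$ with $\zeta,\vartheta$ real, we follow
\cite{cctvz20} and speak of
{\em $e^{\ii\zeta}(\cos\vartheta,\ii\sin\vartheta)$-revival}. When no vertex is
named, the revival is meant to occur from every vertex. For real numbers,
$x\equiv y\pmod q$ means $x-y\in q\ZZ$.

\begin{lemma}\label{lem:absorb}
Let $T$ be a symmetric permutation matrix that commutes with $A$. Then
\begin{equation}\label{eq:form}
U(\tau)=e^{\ii\zeta}(\cos\vartheta\, I+\ii\sin\vartheta\, T)
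\end{equation}
if and only if all eigenvalues of $M=\tau A+\zeta I+\vartheta T$ lie in
$2\pi\ZZ$.
\end{lemma}

\begin{proof}
Since $T^2=I$, the right side of \eqref{eq:form} is
$e^{\ii(\zeta I+\vartheta T)}$. Since $T$ commutes with $A$, the equation says
that $e^{-\ii M}=I$. The claim follows because $M$ is real and symmetric.
\end{proof}

Note that every unitary matrix in $\spn\{I,T\}$ has the form in
\eqref{eq:form}, since the scalars by which it acts on the $\pm1$-eigenspaces of
$T$ can be written as $e^{\ii(\zeta\pm\vartheta)}$.

\section{Association Schemes}\label{sec:schemes}

Here we recover Theorem 3.1, Corollary 3.2 and Theorem 3.5 of \cite{cctvz20}.
The first step is theirs. The integrality of the spectrum, which they deduce
from outside results on strongly cospectral vertices, will follow from taking a
trace. A similar summation is used in \cite{cl22} for abelian Cayley graphs.

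The {\em classes} of a symmetric association scheme are nonzero symmetric
$01$-matrices $A_0=I,A_1,\ldots,A_d$ whose sum is the all-ones matrix and whose
span is closed under multiplication. Each class has constant row sums, and the
span has a basis of mutually orthogonal projections $E_0,\ldots,E_d$ with sum
$I$, where $E_0$ projects onto the constant vectors (see \cite{bcn89}). Let
$A=\sum_s\theta_sE_s$ be a sum of distinct classes other than $I$. Thus
$\theta_0$ is the valency of $X$.

\begin{theorem}\label{thm:scheme}
Let $a\ne b$, let $T=\sum_s\sigma_sE_s$ be the class with $T_{ab}=1$, and
suppose $\sin\vartheta\neq0$. There is
$e^{\ii\zeta}(\cos\vartheta,\ii\sin\vartheta)$-revival from $a$ to $b$ at time
$\tau$ if and only if $T$ is a permutation matrix and
\begin{equation}\label{eq:scheme}
\tau\theta_s+\zeta+\vartheta\sigma_s\equiv0\pmod{2\pi},\qquad s=0,\ldots,d.
\end{equation}
Every fractional revival from $a$ to $b$ is of this form.
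\end{theorem}

\begin{proof}
The matrix $U(\tau)$ is a linear combination of the classes, and each class has
a $1$ in column $a$. Hence $U(\tau)\ee_a=\alpha\ee_a+\beta\ee_b$ with
$\beta\ne0$ holds exactly when $T$ has row sum one and
$U(\tau)=\alpha I+\beta T$. Now use Lemma \ref{lem:absorb} and the note after
it.
\end{proof}

Fix a class $T\ne I$ that is a permutation matrix. Then $\sigma_s=\pm1$ and
$\sigma_0=1$, and both signs occur because $\tr T=0$. We set aside $A=0$ and
$A=T$, for which $U(t)$ equals $I$ and $\cos t\,I-\ii\sin t\,T$, respectively.
The system \eqref{eq:scheme} can be solved for $\zeta$ and $\vartheta$ exactly
when
\begin{equation}\label{eq:diff}
\tau(\theta_s-\theta_r)\equiv0\pmod{2\pi}\qquad\text{whenever }\sigma_r=\sigma_s.
\end{equation}

\begin{lemma}\label{lem:integral}
If \eqref{eq:diff} holds and $\tau>0$, then $\tau/\pi$ is rational and every
$\theta_s$ is an integer.
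\end{lemma}

\begin{proof}
Let $v$ be the number of vertices, and let $\delta\in\{0,1\}$ be the coefficient
of $T$ in $A$. The $\pm1$-eigenspace of $T$ has dimension $v/2$, so the mean
eigenvalue of $A$ on it is $\tr(A(I\pm T))/v=\pm\delta$. Averaging
\eqref{eq:diff} over $r$, with multiplicities, gives
$\tau(\theta_s-\sigma_s\delta)\in\pi\QQ$. As $A\ne0,T$, the integer
$\theta_0-\delta$ is positive, so $\tau\in\pi\QQ$. Then each $\theta_s$ is a
rational algebraic integer.
\end{proof}

\begin{theorem}
Suppose the eigenvalues of $X$ are integers, and define $g$ and $h$ by
\[
g=\gcd\{\theta_0-\theta_s\}_{s=1}^d,\qquad
hg=\gcd\{\theta_s-\theta_r\}_{\sigma_r=\sigma_s}.
\]
Between the vertices paired by $T$, there is
\begin{enumerate}[(a)]
\item fractional revival if and only if $h>1$, and it first occurs at time
$2\pi/(hg)$;
\item fractional revival other than perfect state transfer if and only if $h>2$;
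\item perfect state transfer if and only if $2\mid h$;
\item balanced fractional revival if and only if $4\mid h$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:integral}, condition \eqref{eq:diff} fails for some $\tau$, so
$hg\ne0$. It holds exactly when $\tau=2\pi t/(hg)$ with $t\in\ZZ$. Choose $u$
with $\sigma_u=-1$ and write $\theta_0-\theta_u=\mu g$. Since
$g=\gcd(\mu g,hg)$, the integer $\mu$ is coprime to $h$. The cases $s=0$ and
$s=u$ of \eqref{eq:scheme} give $e^{2\ii\vartheta}=e^{-2\pi\ii t\mu/h}$. This is
a primitive $h$-th root of unity for $t=1$, and it runs over all $h$-th roots of
unity as $t$ varies. The four phenomena correspond, in order, to
$e^{2\ii\vartheta}$ being different from $1$, different from $\pm1$, equal to
$-1$, and equal to $\pm\ii$.
\end{proof}

\section{Hamming Scheme}\label{sec:hamming}

Take the subsets of $[n]=\{1,\ldots,n\}$ as vertices, where $n\ge1$. For
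$C\subseteq[n]$, let $P_C$ be the permutation matrix of the {\em translation}
$Y\mapsto Y\triangle C$. These matrices are symmetric and commute. The Hamming
scheme $\HH(n,2)$ consists of the matrices
\[
A_r=\sum_{|C|=r}P_C,\qquad r=0,\ldots,n,
\]
and $X_r$ is the graph of $A_r$. In particular, $A_0=P_\emptyset=I$ and
$A_n=P_{[n]}$. We set $\binom pq=0$ unless $0\le q\le p$.

\begin{lemma}\label{lem:subsets}
Let $M=\sum_C m(C)P_C$ with real coefficients, and put
$\widehat m(D)=\sum_{C\supseteq D}m(C)$. All eigenvalues of $M$ lie in $2\pi\ZZ$
if and only if $2^{|D|}\widehat m(D)\in2\pi\ZZ$ for every $D\subseteq[n]$.
\end{lemma}

\begin{proof}
The vectors $Y\mapsto(-1)^{|S\cap Y|}$, for $S\subseteq[n]$, form an orthogonal
basis. The matrix $P_C$ multiplies the vector indexed by $S$ by
\[
(-1)^{|S\cap C|}=(1-2)^{|S\cap C|}=\sum_{D\subseteq S\cap C}(-2)^{|D|}.
\]
Hence the eigenvalues of $M$ are
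\begin{equation}\label{eq:triangular}
\lambda_S=\sum_{D\subseteq S}(-2)^{|D|}\,\widehat m(D).
\end{equation}
If all the terms lie in $2\pi\ZZ$, so do all the sums. Otherwise, take a minimal
$S$ with $2^{|S|}\widehat m(S)\notin2\pi\ZZ$. Exactly one term of $\lambda_S$
lies outside $2\pi\ZZ$, so $\lambda_S\notin2\pi\ZZ$.
\end{proof}

For the rest of this section, let $R\subseteq\{1,\ldots,n\}$ and
\[
X=\bigcup_{r\in R}X_r,\qquad
c_j=\sum_{r\in R}\binom{n-j}{r-j}\quad(j=0,\ldots,n).
\]
Thus $c_j$ counts the sets with size in $R$ that contain a given set of size
$j$.

\begin{theorem}\label{thm:general}
Suppose $\sin\vartheta\ne0$. The graph $X$ has
$e^{\ii\zeta}(\cos\vartheta,\ii\sin\vartheta)$-revival at time $\tau$, from one
vertex or equivalently from all, if and only if
\begin{align}
\tau c_0+\zeta+\vartheta&\equiv0\pmod{2\pi},\label{eq:phase}\\
2^j(\tau c_j+\vartheta)&\equiv0\pmod{2\pi},\qquad j=1,\ldots,n.\label{eq:levels}
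\end{align}
\end{theorem}

\begin{proof}
Translations and permutations of $[n]$ are automorphisms of $X$, so they commute
with $U(\tau)$. After a translation, any fractional revival reads
$U(\tau)\ee_\emptyset=\alpha\ee_\emptyset+\beta\ee_B$ with $\beta\ne0$ and
$B\ne\emptyset$. Every permutation of $[n]$ fixes the left side and hence fixes
$B$, so $B=[n]$. Translating to the other vertices gives
$U(\tau)=\alpha I+\beta A_n$. Conversely, this equation gives the same revival
from every vertex.

By Lemma \ref{lem:absorb}, the stated revival therefore occurs exactly when all
eigenvalues of
\[
M=\tau A+\zeta P_\emptyset+\vartheta P_{[n]}
\]
lie in $2\pi\ZZ$. For this matrix,
$\widehat m(\emptyset)=\tau c_0+\zeta+\vartheta$, and
$\widehat m(D)=\tau c_j+\vartheta$ when $|D|=j\ge1$. Apply Lemma
\ref{lem:subsets}.
\end{proof}

\subsection{The Balanced Case}

The main theorem of \cite{cctvz20} now follows by substitution. Its hypothesis
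$X\ne X_n$ is not needed. Upper signs go together throughout, as do lower signs.

\begin{theorem}[Chan, Coutinho, Tamon, Vinet and Zhan]\label{thm:main}
Let $k$ be an integer. The graph $X=\bigcup_{r\in R}X_r$ has
$e^{\ii\zeta}(\cos\pi/4,\pm\ii\sin\pi/4)$-revival at time $\pi/2^k$ if and only
if
\begin{enumerate}[(i)]
\item $\displaystyle\sum_{r\in R}\binom{n-1}{r-1}\equiv\mp2^{k-2}\pmod{2^k}$;
\item $\displaystyle\sum_{r\in R}\binom{n-1-j}{r-j}\equiv0\pmod{2^{k-j}}$
\ for $j=1,\ldots,k-1$; and
\item $\displaystyle\zeta+\frac{\pi}{2^k}\sum_{r\in R}\binom nr
\equiv\mp\frac\pi4\pmod{2\pi}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\tau=\pi/2^k$ and $\vartheta=\pm\pi/4$ in Theorem \ref{thm:general}. Then
\eqref{eq:phase} is (iii), and \eqref{eq:levels} becomes
\begin{equation}\label{eq:balanced}
c_j\equiv\mp2^{k-2}\pmod{2^{k+1-j}},\qquad j=1,\ldots,n.
\end{equation}
The case $j=1$ is (i). Given case $j<n$, case $j+1$ is equivalent to
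$c_j-c_{j+1}\equiv0\pmod{2^{k-j}}$, and Pascal's rule gives
\begin{equation}\label{eq:pascal}
c_j-c_{j+1}=\sum_{r\in R}\binom{n-1-j}{r-j}.
\end{equation}
So \eqref{eq:balanced} is equivalent to (i) together with the congruences in
(ii) for $1\le j<n$. This range may be replaced by $1\le j<k$, since those
congruences hold trivially for $j\ge n$, where the sum is zero, and for
$j\ge k$, where every integer lies in $2^{k-j}\ZZ$.
\end{proof}

In the arXiv version of \cite{cctvz20}, condition (i) is printed with $\pm$. If
that sign is tied to the sign of the revival, it has to be $\mp$. For example,
$X_2$ in $\HH(4,2)$ has eigenvalues $6,0,-2,0,6$ for $|S|=0,\ldots,4$. Thus
$U(\pi/4)=e^{\ii\pi/4}(\cos\frac\pi4\,I+\ii\sin\frac\pi4\,A_4)$, while
$\binom31\equiv-1\pmod4$.

We also note that, for $M=A_r$, Equation \eqref{eq:triangular} is a classical
expansion of the Krawtchouk polynomials (see \cite[Chapter 5]{ms77}). It is
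quoted in \cite[Proposition 4.1]{cctvz20}, but its triangular shape is not used
there.

\subsection{Revival Times}

The same subtraction finds every time of revival. It recovers
\cite[Theorem 4.5]{cctvz20}, and it shows that nothing is lost by considering
only the times $\pi/2^k$.

Suppose $R$ has an element smaller than $n$, and let $\rho$ be the largest such
element. By \eqref{eq:pascal}, $c_\rho-c_{\rho+1}=1$. Hence
\[
\gcd\{2^j(c_j-c_{j+1})\}_{j=1}^{n-1}=2^\ell\quad\text{for some }1\le\ell\le\rho.
\]
Let $2^\nu$ be the largest power of $2$ that divides $c_1$.

\begin{corollary}
The graph $X$ has fractional revival if and only if $\nu<\ell$, and it then
first occurs at time $\pi/2^\ell$. It has balanced fractional revival if and
only if $\nu+2\le\ell$, and this then occurs exactly at the positive odd
multiples of $\pi/2^{\nu+2}$.
\end{corollary}

\begin{proof}
Any fractional revival puts $U(\tau)$ in $\spn\{I,A_n\}$, so it has the form in
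Theorem \ref{thm:general}. Condition \eqref{eq:phase} only determines $\zeta$.
In \eqref{eq:levels}, keep case $1$ and subtract case $j+1$ from twice case $j$.
We get the equivalent system
\[
\vartheta\equiv-\tau c_1\pmod\pi,\qquad
2^j(c_j-c_{j+1})\tau\equiv0\pmod\pi\quad(1\le j<n).
\]
The congruences on the right say that $\tau=t\pi/2^\ell$ for an integer $t$.
Then $\sin\vartheta\ne0$ means $2^\ell\nmid tc_1$, and
$|\sin\vartheta|=|\cos\vartheta|$ means that $tc_1$ is an odd multiple of
$2^{\ell-2}$. Both claims follow.
\end{proof}

\section{Weighted Graphs}\label{sec:weighted}

Lemmas \ref{lem:absorb} and \ref{lem:subsets} do not require the entries of $A$
to be $0$ or $1$. So Theorem \ref{thm:general} holds, with the same proof, for
$A=\sum_{r\ge1}w_rA_r$ with real $w_r$, if we set
$c_j=\sum_rw_r\binom{n-j}{r-j}$.

Permutations of $[n]$ served only to locate the second vertex. Once that vertex
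is specified, we can treat any weighted cubelike graph, that is, any
$A=\sum_{C\ne\emptyset}w(C)P_C$ with $w$ real. An extension to cubelike graphs
was proposed in \cite{cctvz20}. The criteria of \cite{cl22,wwl22} address it in
terms of eigenvalues; the one below is in terms of the sums
$\widehat w(D)=\sum_{C\supseteq D}w(C)$, where $w(\emptyset)=0$.

\begin{theorem}
Let $B\ne\emptyset$ and $\sin\vartheta\ne0$. A weighted cubelike graph has
$e^{\ii\zeta}(\cos\vartheta,\ii\sin\vartheta)$-revival from $Y$ to
$Y\triangle B$ at time $\tau$ if and only if, modulo $2\pi$,
\begin{align*}
\tau\widehat w(\emptyset)+\zeta+\vartheta&\equiv0,\\
2^{|D|}(\tau\widehat w(D)+\vartheta)&\equiv0
  \qquad\text{for }\emptyset\ne D\subseteq B,\\
2^{|D|}\tau\widehat w(D)&\equiv0\qquad\text{for }D\not\subseteq B.
\end{align*}
\end{theorem}

\begin{proof}
Since $U(\tau)$ commutes with translations, the revival is equivalent to
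\eqref{eq:form} with $T=P_B$. Apply Lemmas \ref{lem:absorb} and
\ref{lem:subsets} to $M=\tau A+\zeta P_\emptyset+\vartheta P_B$.
\end{proof}

\section{Conclusion}

Once the target of a revival is moved into the Hamiltonian, the binomial
congruences of \cite{cctvz20} reduce to a count of the sets that contain a given
set. The proof needs no recurrences for orthogonal polynomials, no greatest
common divisors and no theory of association schemes. It suggests two questions.
\begin{enumerate}[(1)]
\item Does a similar triangular formula give binomial criteria for fractional
revival in unions of graphs of the Johnson scheme $J(2n,n)$?
\item For a single distance graph $X_r$, can \eqref{eq:balanced} be solved for
every $k$ by an explicit rule on the binary digits of $n$ and $r$? The cases
$k=2,3$ are treated in \cite{cctvz20}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bcltv18}
P.-A. Bernard, A. Chan, \'E. Loranger, C. Tamon and L. Vinet.
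A graph with fractional revival. arXiv:1710.02705.

\bibitem{b03}
S. Bose. Quantum communication through an unmodulated spin chain.
{\em Phys. Rev. Lett.} 91 (2003), 207901.

\bibitem{bcn89}
A. E. Brouwer, A. M. Cohen and A. Neumaier.
{\em Distance-Regular Graphs}. Springer, 1989.

\bibitem{cl22}
X. Cao and G. Luo. Fractional revival on abelian Cayley graphs.
arXiv:2208.05107.

\bibitem{c13}
A. Chan. Complex Hadamard matrices, instantaneous uniform mixing and cubes.
arXiv:1305.5811.

\bibitem{cctvz19}
A. Chan, G. Coutinho, C. Tamon, L. Vinet and H. Zhan.
Quantum fractional revival on graphs. arXiv:1801.09654.

\bibitem{cctvz20}
A. Chan, G. Coutinho, C. Tamon, L. Vinet and H. Zhan.
Fractional revival and association schemes. arXiv:1907.04729.
Results are cited by their numbers in the arXiv version.

\bibitem{cg11}
W.-C. Cheung and C. Godsil. Perfect state transfer in cubelike graphs.
{\em Linear Algebra Appl.} 435 (2011), 2468--2474.

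\bibitem{gvz16}
V. X. Genest, L. Vinet and A. Zhedanov.
Quantum spin chains with fractional revival.
{\em Ann. Physics} 371 (2016), 348--367.

\bibitem{k21}
S. Kurz. Divisible codes. arXiv:2112.11763.

\bibitem{ms77}
F. J. MacWilliams and N. J. A. Sloane.
{\em The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{wwl22}
J. Wang, L. Wang and X. Liu.
Fractional revival on Cayley graphs over abelian groups. arXiv:2206.12584.

\bibitem{w90}
H. N. Ward. Weight polarization and divisibility.
{\em Discrete Math.} 83 (1990), 315--326.

\end{thebibliography}

\end{document}
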